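\documentclass[aps,pra,preprint]{revtex4-2}

\usepackage{hyperref}
\usepackage{amssymb,amsmath}

\begin{document}

\title{Dissociation threshold of molecular superrotors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when an optical centrifuge can spin a diatomic molecule up to dissociation. On the plateau of the pulse, and as long as the polarization axis accelerates, the upper envelope of any rising trajectory in the energy--angular momentum plane is convex. For the vibration-averaged rotor with centrifugal stretching, this gives an exact max--min formula for the critical acceleration. Above it no trajectory reaches dissociation, and below it an open set of trajectories does. The known trapping condition is the rigid-rotor limit of this formula. The threshold intensity does not vanish for slow centrifuges: It tends to a value fixed by an equal-area rule. We also obtain the lowest frequency and a latest time at which dissociation can occur. For the planar rovibrational Hamiltonian without vibrational averaging, we prove that in weak fields the angular momentum overshoots the Coriolis wall by at most a multiple of the cube root of the intensity, and we find the optimal constant.
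\end{abstract}

\maketitle

\section*{Introduction}

A nonresonant laser field exerts a torque on any molecule with an anisotropic polarizability, which makes light a convenient tool for steering molecular rotation. The optical centrifuge~\cite{Karczmarek1999} uses a linearly polarized pulse whose axis turns faster and faster and drags the molecule along. The resulting superrotors can spin fast enough to break a chemical bond, as observed for Cl$_2$~\cite{Villeneuve2000}. The technique has since been applied to many species~\cite{MacPhail2020}, and recent work addresses strong rovibrational coupling~\cite{Garcia2025} and very slow centrifuges~\cite{MacPhail2026}.

The creation of superrotors is well understood. A rigid rotor can be trapped if the available torque exceeds the product of its moment of inertia and the acceleration $\beta$~\cite{Karczmarek1999,Spanner2001b}, and the capture probability is known~\cite{Armon2016}. This is an instance of autoresonance, a theory normally formulated for frequencies that depend monotonically on the action~\cite{Fajans2001,Kalyakin2001}. Dissociation lies outside this setting. As the bond stretches, the rotational frequency goes through a maximum, and many molecules fall out of the trap before they break~\cite{Karczmarek1999,Spanner2001a,Hasbani2002}. This maximum, called the Coriolis wall, was studied experimentally in Ref.~\cite{Milner2017}.

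The work closest to ours is that of Chandre and Salas~\cite{Chandre2023}. They express the trapping condition as $\eta\le 1$, with $\eta$ proportional to $\beta/F_0^2$ and $F_0$ the field amplitude. They also locate a bifurcation of the zero-velocity surface at a time $t_{\rm b}$, and propose ending the pulse before $t_{\rm b}$ to avoid dissociation. For their Cl$_2$ model, trapping is possible above $F_0\approx0.0057$ a.u., but their simulations show no dissociation below $F_0\approx0.013$ a.u., even for the longest pulses. To our knowledge, no criterion that is both necessary and sufficient has been given for passing the wall.

This leaves three questions: For which amplitudes and accelerations can a superrotor be driven to dissociation? Can a slower or reshaped acceleration make up for a weak field? At what times can dissociation take place? We answer them by exploiting a convexity property of the trajectories. Our main results are the criterion~\eqref{betac}, its slow-centrifuge limit~\eqref{lambda0}, and the optimal bound~\eqref{wall}. The first two are exact for the vibration-averaged rotor, with no assumption of slow acceleration or weak field. The third is an asymptotic result for the rovibrational Hamiltonian simulated in Ref.~\cite{Chandre2023}.

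Section~\ref{sec:model} sets up the Hamiltonians, and Sec.~\ref{sec:traj} establishes the convexity property. In Sec.~\ref{sec:threshold} we derive the threshold and the time window for dissociation and evaluate them for Cl$_2$. In Sec.~\ref{sec:full} we restore the vibrational degree of freedom.

\section{\label{sec:model} Optical centrifuge for a stretchable molecule: The Hamiltonian models}

\subsection{The rovibrational Hamiltonian}

In the frame of the polarization axis, and after averaging over the optical period, the molecule is described by~\cite{Karczmarek1999,Chandre2023}
\begin{equation}
\label{ham3D}
{\cal H}=\frac{|{\bf p}|^2}{2\mu}+\varepsilon(r)-\Omega(t)L-\lambda w(t)\left[\Delta\alpha(r)\frac{x^2}{r^2}+\alpha_\perp(r)\right],\qquad \lambda=\frac{F_0^2}{4}.
\end{equation}
Here $\mu$ is the reduced mass, $\varepsilon$ the potential energy curve, $L=xp_y-yp_x$, and $\Delta\alpha=\alpha_\parallel-\alpha_\perp$ the polarizability anisotropy. The usual centrifuge has $\Omega=\beta t$. We allow any $C^1$ function with $\dot\Omega>0$. The intensity envelope $w(t)\in[0,1]$ is continuous and piecewise $C^1$ during the pulse, first nondecreasing and then nonincreasing. On the plateau, $w=1$.

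The plane $z=p_z=0$ is invariant. In this plane we use the action-angle variables $(I,\vartheta,L,\varphi)$ of the bound field-free motion, where $I$ is the vibrational action and $\vartheta=0$ at the inner turning point. The polar angle is $\varphi+\chi(I,L,\vartheta)$, with $\chi$ odd and $r$ even in $\vartheta$. The planar Hamiltonian of Ref.~\cite{Chandre2023} is then exactly
\begin{equation}
\label{ham2D}
{\cal H}_{\rm 2D}=E(I,L)-\Omega(t)L-\lambda w(t)A,\qquad A=\Delta\alpha(r)\cos^2(\varphi+\chi)+\alpha_\perp(r).
\end{equation}
We write $\omega=\partial_LE$ and $\nu=\partial_IE$ for the rotational and vibrational frequencies.

\subsection{The stretchable rotor}

The average of $A$ over $\vartheta$ is $\bar A=a_\perp+a\cos^2\varphi$, with $a=\langle\Delta\alpha\cos2\chi\rangle$ and $a_\perp=\langle\alpha_\perp+\Delta\alpha\sin^2\chi\rangle$. We set $a_\parallel=a_\perp+a$. Replacing $A$ by $\bar A$ turns $I$ into a parameter and defines the stretchable rotor
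\begin{equation}
\label{hamred}
{\cal H}_{\rm red}=E(L)-\Omega(t)L-\lambda w(t)\left[a_\perp(L)+a(L)\cos^2\varphi\right].
\end{equation}
The angular model of Ref.~\cite{Chandre2023} is the special case $E=L^2/(2\mu r^2)$ with constant polarizabilities.

On the plateau, the energy in the laboratory frame is
$$
{\cal E}={\cal H}_{\rm red}+\Omega L=E_\parallel(L)\cos^2\varphi+E_\perp(L)\sin^2\varphi,\qquad E_{\parallel,\perp}=E-\lambda a_{\parallel,\perp},
$$
and the equations of motion are
\begin{equation}
\label{eom}
\dot L=-\lambda a\sin2\varphi,\qquad \dot\varphi=E_\parallel'\cos^2\varphi+E_\perp'\sin^2\varphi-\Omega .
\end{equation}
The point $(L,{\cal E})$ is therefore confined to the strip $E_\parallel\le{\cal E}\le E_\perp$. Its position in the strip fixes the magnitude of the torque:
\begin{equation}
\label{torque}
|\dot L|=N(L,{\cal E})\equiv2\sqrt{(E_\perp-{\cal E})({\cal E}-E_\parallel)} .
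\end{equation}
The function $N$ is concave in ${\cal E}$. Its maximum $\lambda a$ is reached on the midline $m=(E_\parallel+E_\perp)/2$.

We ask whether the rotor can be carried from $L_{\rm i}$ to $L_{\rm f}>L_{\rm i}$. We assume that $E$, $a$ and $a_\perp$ are smooth on a neighborhood of $[L_{\rm i},L_{\rm f}]$, and that $\max a_\perp<\min a_\parallel$ on this interval. In this model, dissociation means reaching a value $L_{\rm f}$ fixed just below the angular momentum $L^*$ at which bound motion ceases to exist.

\subsection{A case study: The Coriolis wall of chlorine}

We use the Cl$_2$ model of Ref.~\cite{Chandre2023}, in atomic units. It consists of the Morse potential $\varepsilon=D_{\rm e}(1-\zeta)^2-D_{\rm e}$ with $\zeta=\exp[-\gamma(r-r_{\rm e})]$, $D_{\rm e}=0.0915$, $\gamma=1.0755$ and $r_{\rm e}=3.756$, the mass $\mu=32548.53$, and the polarizability curves given there. All numbers below refer to $I=0$, where the orbits are circles and
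\begin{equation}
\label{circular}
L^2=\mu r^3\varepsilon',\qquad E=\varepsilon+\frac{r\varepsilon'}{2},\qquad \mu\omega^2=\frac{\varepsilon'}{r},\qquad \mu\nu^2=\varepsilon''+\frac{3\varepsilon'}{r},\qquad a_{\parallel,\perp}=\alpha_{\parallel,\perp}(r).
\end{equation}
These orbits are stable up to $L^*\approx394.85$, and both $a$ and $a_\perp$ increase along them. Table~\ref{tab} lists the five orbits that we need. We take the last one as $L_{\rm f}$, and any $L_{\rm i}$ below the first one.

\begin{table}
\caption{\label{tab} Values of Eq.~\eqref{circular} for Cl$_2$, in atomic units.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$r$ & $L$ & $E+D_{\rm e}$ & $a_\perp$ & $a_\parallel$\\
\hline
4.08 & 300.580 & 0.0912968 & 25.93 & 47.51\\
4.18 & 329.530 & 0.1077418 & 26.15 & 49.23\\
4.39 & 368.074 & 0.1303481 & 26.59 & 52.73\\
4.46 & 376.212 & 0.1351028 & 26.72 & 53.82\\
4.87 & 394.844 & 0.1455882 & 27.41 & 58.73\\
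\end{tabular}
\end{ruledtabular}
\end{table}

The derivative $\omega'(L)$ has the sign of $r\varepsilon''-\varepsilon'$. This quantity has $r$-derivative $r\varepsilon'''$, which is negative because $\zeta>1/4$ on all stable circular orbits. Hence $\omega$ has a single, nondegenerate maximum, which is the Coriolis wall:
\begin{equation}
\label{kappa}
\omega(L)=\Omega_{\rm b}-\kappa(L-L_{\rm b})^2+O(|L-L_{\rm b}|^3).
\end{equation}
It lies at $r_{\rm b}\approx4.314$, with $L_{\rm b}\approx356.9$, $\Omega_{\rm b}\approx5.891\times10^{-4}$ and $\kappa=|\varepsilon'''(r_{\rm b})|/[16(\mu r_{\rm b}\Omega_{\rm b})^3]\approx1.65\times10^{-8}$. The bifurcation time of Ref.~\cite{Chandre2023} is $t_{\rm b}=\Omega_{\rm b}/\beta$. To dissociate, the molecule must gain 38 units of angular momentum beyond the wall, where its natural frequency decreases while the centrifuge keeps accelerating.

\section{\label{sec:traj} Superrotor trajectories in the energy--angular momentum plane}

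On the plateau, each of the Hamiltonians~\eqref{ham3D}--\eqref{hamred} satisfies $d{\cal H}/dt=-\dot\Omega L$. The energy ${\cal E}={\cal H}+\Omega L$ thus obeys
\begin{equation}
\label{jacobi}
\dot{\cal E}=\Omega\dot L .
\end{equation}
For constant $\Omega$ this is the conservation of the Jacobi integral, which is used in galactic dynamics to confine orbits to straight lines in the $(L,{\cal E})$ plane~\cite{Sellwood2002}. Here the slope $\Omega$ increases with time.

We say that a trajectory \emph{crosses} $[L_1,L_2]$ during $[t_1,t_2]$ if $L(t)$ goes from one end of the interval to the other without leaving it. Any number of oscillations is allowed. Every trajectory that goes from $L_1$ to $L_2$ contains a crossing, which ends at the first arrival at $L_2$ and starts at the last preceding departure from $L_1$.

\subsection{\label{sec:envelope} The convex envelope of a trajectory}

Consider an upward crossing on the plateau, and define
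\begin{equation}
\label{Lambda}
\Lambda(t,\ell)={\cal E}(t)+\Omega(t)[\ell-L(t)],\qquad \partial_t\Lambda=\dot\Omega\,[\ell-L(t)],
\end{equation}
where the second relation follows from Eq.~\eqref{jacobi}. The function $e(\ell)=\max_{t_1\le t\le t_2}\Lambda(t,\ell)$ is a maximum of affine functions with bounded slopes, so it is convex and Lipschitz.

For $L_1<\ell<L_2$, the derivative $\partial_t\Lambda$ is positive at $t_1$ and negative at $t_2$. The maximum is therefore reached at an interior time $\tau$, and $L(\tau)=\ell$. Since $\Lambda={\cal E}$ whenever $L=\ell$, we get
$$
e(\ell)=\max\{{\cal E}(t):\ L(t)=\ell,\ t_1\le t\le t_2\}.
$$
\emph{The upper envelope of the crossing is thus convex.} This holds for all three Hamiltonians, whether the motion is regular or chaotic.

The curvature of the envelope is bounded from below. Let $v>0$ satisfy $v\ge\dot L(\tau)$. Expanding Eq.~\eqref{Lambda} for small $h$ gives
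$$
e(\ell+h)\ge\Lambda\!\left(\tau+\frac hv,\ell+h\right)=e(\ell)+\Omega(\tau)h+\dot\Omega(\tau)\left(\frac1v-\frac{\dot L(\tau)}{2v^2}\right)h^2+o(h^2).
$$
Hence $e''(\ell)\ge\dot\Omega(\tau)/v$ wherever $e$ is twice differentiable, which for a convex function is almost everywhere. For the stretchable rotor with $\dot\Omega\ge\beta$, Eq.~\eqref{torque} yields
\begin{equation}
\label{curvature}
e''(L)\ge\frac{\beta}{N(L,e(L))+\delta}\qquad\mbox{for every }\delta>0 .
\end{equation}
The singular part of the measure $e''$ is nonnegative, so Eq.~\eqref{curvature} also holds in the sense of distributions.

\subsection{Chord inequalities}

For an upward crossing of length $\Delta=L_2-L_1$, integration by parts gives
\begin{equation}
\label{parts}
\int\Omega\,dL=\Omega(t_1)\Delta+\int(L_2-L)\,d\Omega=\Omega(t_2)\Delta-\int(L-L_1)\,d\Omega .
\end{equation}
If $\dot\Omega\ge\beta$ and $\dot L\le v$, then $\dot\Omega\ge\beta\dot L/v$. Both integrands are nonnegative, so
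\begin{equation}
\label{chord}
\Omega(t_1)+\frac{\beta\Delta}{2v}\le\frac1\Delta\int\Omega\,dL\le\Omega(t_2)-\frac{\beta\Delta}{2v}.
\end{equation}
For a downward crossing, the same holds after changing $L$ into $-L$.

Off the plateau, Eq.~\eqref{jacobi} is replaced for the stretchable rotor by
\begin{equation}
\label{balance}
dE=\Omega\,dL+\lambda w\,d\bar A,\qquad \int w\,d\bar A=\int_0^1d\sigma\int_{\{w>\sigma\}}d\bar A .
\end{equation}
Each set $\{w>\sigma\}$ is a single time interval. Consequently $|\int w\,d\bar A|$ is at most ${\rm osc}\,\bar A=\max\bar A-\min\bar A$, taken over the crossing, however long the crossing lasts.

These relations identify the obstacle to dissociation. The envelope must be convex, while the strip that contains it bends downward beyond the wall. We now show that this is the only obstacle.

\section{\label{sec:threshold} Threshold and time window for dissociation}

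This section concerns Hamiltonian~\eqref{hamred}. Unless the ramps are mentioned, the field is held at its plateau value at all times.

\subsection{\label{sec:critical} The critical acceleration}

We call \emph{profile} any smooth function $e$ with $E_\parallel<e<E_\perp$ on $[L_{\rm i},L_{\rm f}]$, and we define
\begin{equation}
\label{betac}
\beta_{\rm c}=\sup_{{\rm profiles}\ e}\ \min_{L_{\rm i}\le L\le L_{\rm f}}\ 2e''(L)\sqrt{[E_\perp(L)-e(L)][e(L)-E_\parallel(L)]}.
\end{equation}
The criterion is the following. \emph{If $\dot\Omega\ge\beta>\beta_{\rm c}$, no trajectory goes from $L_{\rm i}$ to $L_{\rm f}$, whatever the shape of $\Omega(t)$. If $0<\beta<\beta_{\rm c}$, the centrifuge $\Omega=\beta t$ carries a nonempty open set of trajectories from $L_{\rm i}$ to $L_{\rm f}$.}

\subsubsection{Necessity}

Suppose that a crossing exists with $\dot\Omega\ge\beta>0$, and let $e$ be its envelope. It may have corners or touch the edges of the strip, so we approximate it by profiles. Fix $\sigma\in(0,1)$, write $N=N(L,e(L))$, and take $\delta=\sigma\lambda\min a$ in Eq.~\eqref{curvature}. Continue $e$ outside the interval by tangent parabolas with second derivative $\beta/\delta$, and convolve it with narrow positive kernels. This gives smooth convex functions $e_n\to e$ with $e_n''\ge\beta/(N+\delta)-o(1)$, uniformly on the interval.

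For large $n$, the function $\tilde e=(1-\sigma)e_n+\sigma m$ is a profile. By concavity of the torque,
$$
N(L,\tilde e)\ge(1-\sigma)N+\sigma\lambda a-o(1)\ge(1-\sigma)(N+\delta)-o(1).
$$
Since also $N(L,\tilde e)\le\lambda a$, we obtain
$$
N(L,\tilde e)\,\tilde e''\ge(1-\sigma)^2\beta-\sigma\lambda\max|am''|-o(1).
$$
Letting $n\to\infty$ and then $\sigma\to0$ gives $\beta_{\rm c}\ge\beta$.

\subsubsection{Sufficiency}

Let $\Omega=\beta t$, and let $e$ be a profile with $N(L,e)e''>\beta$ everywhere. We use a shooting argument of Wa\.zewski type~\cite{Wazewski1947}. Define the lag angle $\theta(L)\in(0,\pi/2)$ by $e=E_\perp-\lambda a\cos^2\theta$, and consider the region
$$
{\cal R}=\{L_{\rm i}\le L\le L_{\rm f},\ -\pi/2\le\varphi\le-\theta(L)\}.
$$
In ${\cal R}$ we have $\dot L>0$, except on the side $\varphi=-\pi/2$. We also have $Z\equiv{\cal E}-e(L)\ge0$, with equality only on the side $\varphi=-\theta(L)$. Every trajectory leaves ${\cal R}$ in finite time, since otherwise $\dot\varphi\to-\infty$.

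By Eq.~\eqref{jacobi}, $\dot Z=(\Omega-e')\dot L$. At a point where $Z=\dot Z=0$ we therefore have $\ddot Z=(\beta-Ne'')N<0$. At a point where $\varphi=-\pi/2$ and $\dot\varphi=0$, Eq.~\eqref{eom} gives $\ddot\varphi=-\beta<0$. Both kinds of tangency occur from outside ${\cal R}$. A trajectory that reaches either side from inside must thus cross it transversally.

Now launch trajectories from $L=L_{\rm i}$, with initial angle and time $(\varphi,t)$ on the segment that joins $(-\theta(L_{\rm i}),e'(L_{\rm i})/\beta)$ to $(-\pi/2,E_\perp'(L_{\rm i})/\beta)$. The two endpoints are tangencies, and they leave ${\cal R}$ at once. Let $S_1$ be the set of points of the segment whose trajectory exits with $Z=0$ and $L<L_{\rm f}$. Let $S_2$ be the set of those that exit with $Z>0$. These sets are disjoint, and each contains an endpoint. They are open in the segment, by transversality and continuous dependence on initial data.

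Since the segment is connected, some point belongs to neither set. Its trajectory stays in ${\cal R}$ until it reaches $L=L_{\rm f}$ with $Z=0$, at a time $t_{\rm f}$. It has $\dot L>0$ throughout, so all nearby trajectories also go from $L_{\rm i}$ to $L_{\rm f}$. This proves the criterion. Moreover $\dot Z\le0$ on arrival, so that
\begin{equation}
\label{arrival}
\Omega(t_{\rm f})\le e'(L_{\rm f}).
\end{equation}

\subsubsection{Dependence on the amplitude}

Choose a constant $c$ with $\max a_\perp<c<\min a_\parallel$. If $e$ is a profile for $\lambda$, then $e-(\lambda'-\lambda)c$ is a profile for $\lambda'>\lambda$. It has the same second derivative, and its distances to the two edges are larger by $(\lambda'-\lambda)(c-a_\perp)$ and $(\lambda'-\lambda)(a_\parallel-c)$. The torque is thus multiplied by at least a factor greater than 1 that does not depend on $e$. Hence $\beta_{\rm c}$ increases strictly with $\lambda$ wherever it is positive. It also tends to infinity, as shown by $e=L^2-\lambda c$, which is a profile for large $\lambda$.

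\emph{For each $\beta$ there is therefore a single threshold $F_{\rm c}(\beta)$, below which dissociation is impossible and above which it is possible.} This is not evident beforehand, since the dissociation probability of a given ensemble is not monotonic in $F_0$~\cite{Chandre2023}.

For a rigid rotor with $V=\lambda\Delta\alpha$, Eq.~\eqref{betac} gives
$$
\frac{V}{\mu r^2}\le\beta_{\rm c}\le\frac{V}{\mu r^2}+\frac{8V^2}{(L_{\rm f}-L_{\rm i})^2}.
$$
The lower bound comes from $e=m$. The upper bound holds because $N\le V$, and because $e-E_\perp$ varies by less than $V$, so that its second derivative is at most $8V/(L_{\rm f}-L_{\rm i})^2$ somewhere. For a long interval we recover the trapping condition $\eta=\mu r^2\beta/V\le1$.

\subsection{Slow centrifuges: An equal-area rule}

Let $\check E_\perp$ be the largest convex function below $E_\perp$ on $[L_{\rm i},L_{\rm f}]$. If $\beta_{\rm c}>0$, a convex profile exists, so $E_\parallel<\check E_\perp$. Conversely, suppose that $E_\parallel<\check E_\perp$. Lowering $\check E_\perp$ slightly, smoothing it and adding a small parabola produces a profile with $e''>0$, so $\beta_{\rm c}>0$. This step is a strict version of the sandwich theorem for convex functions~\cite{Baron1994}.

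The value $\check E_\perp(L_2)$ is the minimum of ${\cal C}[E_\perp]$ over $L_1\le L_2\le L_3$, where ${\cal C}$ denotes linear interpolation at $L_2$ between $L_1$ and $L_3$. Solving for $\lambda$, we conclude that \emph{some accelerating centrifuge can carry the rotor from $L_{\rm i}$ to $L_{\rm f}$ if and only if}
\begin{equation}
\label{lambda0}
\frac{F_0^2}{4}>\lambda_0\equiv\max_{L_{\rm i}\le L_1\le L_2\le L_3\le L_{\rm f}}\frac{E(L_2)-{\cal C}[E]}{a_\parallel(L_2)-{\cal C}[a_\perp]}.
\end{equation}
In particular, $F_{\rm c}(\beta)\to2\sqrt{\lambda_0}$ as $\beta\to0$, whereas the trapping threshold vanishes as $\sqrt\beta$.

For constant polarizabilities, a single wall and small enough $L_{\rm i}$, Eq.~\eqref{lambda0} is a Maxwell construction. Draw the horizontal line that cuts the graph of $\omega(L)$ into two lobes of equal area, one around the maximum and one ending at $L_{\rm f}$. The trap depth $\lambda a$ must exceed this area.

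For Cl$_2$, the orbits $r=4.18$, $4.46$ and $4.87$ give a numerator $3.11\times10^{-4}$ and a denominator $26.77$. This triple nearly satisfies the conditions for the maximum, since $E_\perp'(L_1)$, $E_\parallel'(L_2)$ and the slope of the chord of $E_\perp$ all equal $5.79\times10^{-4}$. Thus
$$
2\sqrt{\lambda_0}\approx0.0068\ \mbox{a.u.},
$$
which corresponds to $1.6\times10^{12}$ W/cm$^2$.

This threshold is caused entirely by the sign of $\dot\Omega$. Substitution in Eq.~\eqref{eom} shows that any profile, convex or not, is an exact trajectory for the frequency $\Omega=e'(L(t))$, with $\varphi=-\theta(L)$ and $\dot L=N(L,e)$. A centrifuge that slows down after the wall can therefore reach $L_{\rm f}$ at any amplitude, in line with the familiar idea of matching a chirp to the level spacing~\cite{Chelkowski1990}.

\subsection{A closed-form bound at finite acceleration}

Assume that $a$ and $a_\perp$ increase with $L$, and consider an upward crossing of $[L_1,L_2]$ during the plateau or the ramp-down. The intervals $\{w>\sigma\}$ in Eq.~\eqref{balance} then all start at $t_1$, so
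$$
-a(L_1)\le\int w\,d\bar A\le a_\parallel(L_2)-a_\perp(L_1).
$$
Write $\Delta_{12}=L_2-L_1$ and $s_{12}=[E(L_2)-E(L_1)]/\Delta_{12}$. Equation~\eqref{chord} with $v=\lambda a(L_2)$ gives
\begin{subequations}
\begin{eqnarray}
\label{late}
\Omega(t_2)&\ge&s_{12}-\lambda\frac{a_\parallel(L_2)-a_\perp(L_1)}{\Delta_{12}}+\frac{\beta\Delta_{12}}{2\lambda a(L_2)},\\
\label{early}
\Omega(t_1)&\le&s_{12}+\lambda\frac{a(L_1)}{\Delta_{12}}-\frac{\beta\Delta_{12}}{2\lambda a(L_2)}.
\end{eqnarray}
\end{subequations}
A dissociating trajectory completes a crossing of $[L_1,L_2]$ before it starts one of $[L_2,L_3]$. Applying Eq.~\eqref{late} to the first crossing and Eq.~\eqref{early} to the second, we find that dissociation requires
\begin{equation}
\label{quadratic}
\lambda\left[\frac{a_\parallel(L_2)-a_\perp(L_1)}{\Delta_{12}}+\frac{a(L_2)}{\Delta_{23}}\right]\ge s_{12}-s_{23}+\frac{\beta}{2\lambda}\left[\frac{\Delta_{12}}{a(L_2)}+\frac{\Delta_{23}}{a(L_3)}\right].
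\end{equation}

For $\beta=3\times10^{-10}$, the value used in Ref.~\cite{Chandre2023}, and the orbits $r=4.08$, $4.39$ and $4.87$, this reads $1.373\lambda^2-9.3\times10^{-6}\lambda-5.16\times10^{-10}\ge0$, or
$$
F_0\gtrsim0.0096\ \mbox{a.u.}
$$
Below this amplitude, a molecule starting at $L\approx30$ still has $L<140$ after a 5~ps ramp-up, since $|\dot L|\le\lambda a$. The bound therefore covers the entire pulses of Ref.~\cite{Chandre2023}. It requires 2.8 times the intensity given by $\eta\le1$. It is also consistent with the onset near 0.013 a.u.\ found there for one particular ensemble.

\subsection{The time window}

The first crossing of any $[L_1,L_2]\subset[L_{\rm i},L_{\rm f}]$ ends no later than the arrival at $L_{\rm f}$. Equations~\eqref{jacobi} and~\eqref{chord} then give
\begin{equation}
\label{Omegar}
\Omega(t_{\rm f})\ge\Omega_{\rm r}\equiv\max_{L_{\rm i}\le L_1<L_2\le L_{\rm f}}\frac{E_\parallel(L_2)-E_\perp(L_1)}{L_2-L_1}.
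\end{equation}
When the maximum is interior, $\Omega_{\rm r}$ is the frequency at which two saddles of the frozen Hamiltonian have equal energies. This is the separatrix reconnection known from nontwist systems~\cite{Howard1984,Soskin2003}.

\emph{For $\lambda>\lambda_0$, the bound~\eqref{Omegar} is optimal.} Indeed, take $\Omega'>\Omega_{\rm r}$ and let $L_1$ minimize $E_\perp(L)-\Omega'L$. For $L>L_1$, replace $\check E_\perp$ by its supporting line $E_\perp(L_1)+\Omega'(L-L_1)$. The resulting function is convex, has slopes at most $\Omega'$, and does not exceed $E_\perp$. It lies strictly above $E_\parallel$, by Eq.~\eqref{lambda0} and the definition of $\Omega_{\rm r}$. Smoothing it as before gives a profile with $e''>0$ whose final slope exceeds $\Omega'$ by as little as we wish. For small $\beta$, Eq.~\eqref{arrival} then provides the required trajectories.

Since $a_\parallel(L_2)>a_\perp(L_1)$, we have $\Omega_{\rm r}<\Omega_{\rm b}$. For the stretchable rotor, ending the pulse before $t_{\rm b}$ is thus neither necessary nor sufficient to prevent dissociation. It is unnecessary below $F_{\rm c}$, and slow centrifuges with $\lambda>\lambda_0$ reach $L_{\rm f}$ at a fixed fraction of $t_{\rm b}$ smaller than one.

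There is also a point of no return. As long as $L\le L_{\rm f}$, the quantity $\Lambda(t,L_{\rm f})$ cannot decrease, and on arrival it equals ${\cal E}\le E_\perp(L_{\rm f})$. \emph{A superrotor can no longer dissociate on the plateau once}
\begin{equation}
\label{noreturn}
{\cal E}+\Omega\,(L_{\rm f}-L)>E_\perp(L_{\rm f}).
\end{equation}
Now let $\Omega=\beta t$, assume that $a$ and $a_\perp$ increase on $[0,L_{\rm f}]$, and consider a trajectory with $0\le L<L_{\rm f}$. Then $E_{\parallel,\perp}'\le\Omega_{\rm b}$, so $\dot\varphi\le-\beta(t-t_{\rm b})$. Within a time $\sqrt{2\pi/\beta}$ after $t_{\rm b}$, the angle decreases by at least $\pi$ and passes through a zero of $\cos\varphi$. At that moment ${\cal E}=E_\perp(L)$ and $\Omega>\Omega_{\rm b}$, which implies Eq.~\eqref{noreturn}. In other words, the first time after $t_{\rm b}$ that the molecule lies perpendicular to the field, it has lost its chance to dissociate. Altogether,
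\begin{equation}
\label{window}
\frac{\Omega_{\rm r}}{\beta}\le t_{\rm f}\le t_{\rm b}+\sqrt{\frac{2\pi}{\beta}} .
\end{equation}

For Cl$_2$ with $\beta=3\times10^{-10}$, the upper limit is 51.0~ps at every amplitude. At $F_0=0.015$, Eq.~\eqref{late} with the orbits $r=4.08$ and $4.46$ gives $t_{\rm f}\ge45.6$~ps. For these parameters, the simulations of Ref.~\cite{Chandre2023} show dissociation between about 45 and 50~ps, and no further change in its probability for plateaus longer than 50~ps.

\section{\label{sec:full} The Coriolis wall for the rovibrational Hamiltonian}

We return to Hamiltonian~\eqref{ham2D}. Fix an initial torus $(I_0,L_0)$ with $I_0>0$ and $0<L_0<L_{\rm b}$, and a final frequency $\Omega_{\rm m}>\Omega_{\rm b}$. Functions of a single variable, as well as $L_{\rm b}$, $\Omega_{\rm b}$ and $\kappa$, now refer to $I=I_0$. We assume that $E$ and $A$ are smooth near the tori $(I_0,L)$ with $L_0\le L\le L_{\rm b}$, that Eq.~\eqref{kappa} holds with $\kappa>0$, and that on these tori
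\begin{equation}
\label{hyp}
a>0,\qquad \omega'(L)>0\ \mbox{ for }L<L_{\rm b},\qquad \nu(L)>2\max\{\omega(L_0),\,\Omega_{\rm m}-\omega(L)\}.
\end{equation}
The last condition excludes vibrational Raman resonances.

For Cl$_2$, these assumptions hold with $\Omega_{\rm m}=1.5\,\Omega_{\rm b}$ and small $I_0$. Indeed, for $r_{\rm e}\le r\le r_{\rm b}$ we have $\varepsilon'''<-2\gamma\varepsilon''<0$ and $2\gamma r>3$. By Eq.~\eqref{circular}, $\nu$ then decreases with $r$, down to $\nu(L_{\rm b})=2\Omega_{\rm b}$. In addition, $\nu>3\Omega_{\rm b}$ for $r\le4$, and $\omega>\Omega_{\rm b}/2$ for $4\le r\le r_{\rm b}$. This proves Eq.~\eqref{hyp} at $I=0$. The conditions persist for small $I_0$, because $E$ is analytic up to $I=0$ and the polarizabilities are polynomials for $3<r<5$.

The natural scale near the wall is $\rho=[\lambda a(L_{\rm b})/\kappa]^{1/3}$, the usual width of a zero-dispersion resonance~\cite{Soskin2003}. Our result is as follows. \emph{For every $b>0$ there is a constant $C$ such that, for small $\lambda$, for every pulse with $0\le\Omega\le\Omega_{\rm m}$ and $\dot\Omega\ge b\lambda^{4/3}$, and for every trajectory starting on the torus,}
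\begin{equation}
\label{wall}
|I(t)-I_0|\le C\lambda^{2/3},\qquad L(t)\le L_{\rm b}+\left(\frac{6\lambda a(L_{\rm b})}{\kappa}\right)^{1/3}+C\lambda^{2/3}
\end{equation}
\emph{throughout the pulse. The number 6 cannot be replaced by a smaller one.}

The ramps are included, and $\eta$ may be fixed or even tend to zero like $\lambda^{1/3}$. In weak fields, such pulses therefore dissociate no molecule, even when the trapping condition holds by a wide margin.

\subsection{The upper bound}

For small fixed $\delta$, let ${\cal D}$ be the domain
$$
|I-I_0|\le\delta,\qquad L_0-\delta\le L\le L_{\rm b}+\delta,\qquad \omega(L)-\omega(L_0)-\delta\le\Omega\le\Omega_{\rm m}.
$$
By Eq.~\eqref{hyp}, $\nu>2|\omega-\Omega|$ on a neighborhood of ${\cal D}$. We first follow the trajectory as long as it stays in ${\cal D}$, and then show that it cannot leave.

The Fourier coefficients $A_{kn}$ of $A$ in $(\vartheta,\varphi)$ vanish unless $n\in\{0,\pm2\}$. The generating function
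$$
S=\lambda w\sum_{k\ne0}\ \sum_{n=0,\pm2}\frac{A_{kn}\exp[{\rm i}(k\vartheta+n\varphi)]}{{\rm i}[k\nu+n(\omega-\Omega)]}
$$
is therefore smooth. It defines one standard averaging step~\cite{Arnold2006}, with new variables $(J,P,\psi)=(I,L,\varphi)+O(\lambda)$ that obey
\begin{equation}
\label{normal}
\dot J=R_1,\qquad \dot P=\lambda w\,\partial_\psi\bar A+R_2,\qquad \dot\psi=\omega(J,P)-\Omega-\lambda w\,\partial_P\bar A+R_3 .
\end{equation}
Here $\bar A=\bar A(J,P,\psi)$, and $|R_j|\le CR$ with $R=\lambda^2+\lambda\dot\Omega+\lambda|\dot w|$. The pulse lasts at most $\Omega_{\rm m}/(b\lambda^{4/3})$, so $\int R\,dt=O(\lambda^{2/3})$. This gives the first bound in Eq.~\eqref{wall}.

To handle the remainders, we absorb them into a modified momentum and a modified centrifuge frequency,
$$
Q=P-\int^tR_2\,dt,\qquad \widehat\Omega=\Omega+\omega(I_0,Q)-\omega(J,P).
$$
These differ from $L$ and $\Omega$ by $O(\lambda^{2/3})$. Since $\dot Q=\lambda w\,\partial_\psi\bar A=O(\lambda)$, we have
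$$
\frac{d\widehat\Omega}{dt}=\dot\Omega+[\partial_L\omega(I_0,Q)-\partial_L\omega(J,P)]\dot Q+O(R)\ge(1-C\lambda)\dot\Omega-C\lambda^{5/3}-C\lambda|\dot w| .
$$
For small $\lambda$, the right-hand side is at least $-C\lambda|\dot w|$. The total decrease of $\widehat\Omega$ during the pulse is thus $O(\lambda)$. Next, differentiating $\bar A$ along Eq.~\eqref{normal} gives the analogue of Eq.~\eqref{balance}:
$$
dE(I_0,Q)=\widehat\Omega\,dQ+\lambda w\,d\bar A+O(\lambda R)\,dt .
$$
Suppose that $Q$ crosses, in either direction, an interval of length $\Delta$ on which $\omega$ has mean value $s$. Equation~\eqref{parts} applied to $(Q,\widehat\Omega)$ yields
\begin{equation}
\label{fullchord}
\widehat\Omega(t_1)-\Gamma\le s\le\widehat\Omega(t_2)+\Gamma,\qquad \Gamma=\frac{\lambda\,{\rm osc}\,\bar A+C\lambda^{5/3}}{\Delta}+C\lambda .
\end{equation}
If this crossing is followed by a second one, with values $s'$ and $\Gamma'$, then
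\begin{equation}
\label{two}
s-s'\le\Gamma+\Gamma'+C\lambda .
\end{equation}

Suppose now that $Q$ reaches $L_{\rm b}+g\rho$ with $1\le g\le2$. Then $(Q-L_{\rm b})/\rho$ crosses $[-g/2,g/2]$ and afterwards $[g/2,g]$. By Eq.~\eqref{kappa},
$$
s=\Omega_{\rm b}-\frac{\kappa g^2\rho^2}{12}+O(\rho^3),\qquad s'=\Omega_{\rm b}-\frac{7\kappa g^2\rho^2}{12}+O(\rho^3).
$$
On both crossings $\lambda\,{\rm osc}\,\bar A\le\kappa\rho^3+O(\rho^4)$, so Eq.~\eqref{two} becomes
$$
\frac{\kappa g^2\rho^2}{2}\le\kappa\rho^2\left(\frac1g+\frac2g\right)+O(\rho^3).
$$
Hence $g^3\le6+O(\rho)$, which is the second bound in Eq.~\eqref{wall}.

These two bounds exclude an exit from ${\cal D}$ through $|I-I_0|=\delta$ or $L=L_{\rm b}+\delta$. An exit through $L=L_0-\delta$ would require downward crossings of two adjacent intervals of length $\delta/3$ on which $\omega'>0$. Then $s-s'$ would be a positive constant, contradicting Eq.~\eqref{two}.

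It remains to exclude an exit with $\Omega=\omega(L)-\omega(L_0)-\delta$. Since $\Omega\ge0$, at such a point $L$ exceeds $L_0$ by a fixed amount. The variable $Q$ has then crossed a short interval of fixed length that ends at its current value. If this interval is short enough and $\lambda$ is small, Eq.~\eqref{fullchord} gives $\Omega\ge\omega(L)-\delta$, which is a contradiction. The trajectory therefore stays in ${\cal D}$, and Eq.~\eqref{wall} holds for the whole pulse.

\subsection{Trajectories that approach the bound}

Fix $0<g<6^{1/3}$. We construct a trajectory that reaches $P=L_{\rm b}+g\rho$ in a flat pulse with $\Omega=\beta t$ and $\beta=b\lambda^{4/3}$, for a suitable $b$ and all small $\lambda$.

We first build a lag angle as a function of $\xi=(P-L_{\rm b})/\rho$. Let $q$ be smooth and positive on $(-\infty,g]$, with $q=-2\xi$ for $\xi\le-g/2$. Let $u$ solve $u''=-2\xi-q$, with $u=u_0\equiv(1-g^3/6)/2$ for $\xi\le-g/2$. If $\int_{-g/2}^gq\,d\xi$ is small, then on $[-g/2,g]$ the function $u$ is uniformly close to
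$$
u_0+\frac13\left(\xi+\frac g2\right)^2(g-\xi),
$$
whose range is $[u_0,u_0+g^3/6]\subset(0,1)$. We can thus write $u=\cos^2\Theta(\xi)$, with $\Theta$ smooth and confined to a compact subset of $(0,\pi/2)$.

We repeat the shooting argument in the region $\psi\ge-\pi/2$, $Y\equiv\psi+\Theta(\xi)\le0$, $\xi\le g$. For this pulse, the $R_j$ are smooth functions of the phase-space variables and $\Omega$. They are $O(\lambda^2)$ together with their derivatives, so $\dot R_j=O(\lambda^2)$. Equation~\eqref{normal} then gives
$$
\ddot\psi=\partial_L\omega\,\dot P-\beta+O(\lambda|\dot\psi|+\lambda^2),\qquad \ddot P=-2\lambda a\dot\psi\cos2\psi+O(\lambda^2).
$$
At a point where $\psi=-\pi/2$ and $\dot\psi=0$, we find $\ddot\psi=-\beta+O(\lambda^2)<0$. At a point where $Y=\dot Y=0$, we have $\dot P=\lambda a\sin2\Theta+O(\lambda^2)$ and $\dot\psi=-\Theta'\dot P/\rho$. Using $u''=-\Theta''\sin2\Theta-2\Theta'^2\cos2\Theta$, we obtain
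$$
\ddot Y=\ddot\psi+\frac{\Theta''\dot P^2}{\rho^2}+\frac{\Theta'\ddot P}{\rho}=\dot P\left[\partial_L\omega-\frac{\lambda a}{\rho^2}u''\right]-\beta+O(\lambda^{5/3}).
$$
For $-g/2\le\xi\le g$, the bracket equals $\kappa\rho\,q(\xi)+O(\rho^2)$. For $\xi\le-g/2$, it equals $\omega'(P)+O(\rho^2)$, which is also at least a positive multiple of $\rho$. Hence $\ddot Y\ge(c-b)\lambda^{4/3}$ for small $\lambda$, with $c>0$ independent of $b$. We choose $b<c$, so that all tangencies to the two sides occur from outside the region.

On the initial torus at $\vartheta=0$, the map $(\varphi,\Omega)\mapsto(\psi,\dot\psi)$ is $C^1$-close to $(\varphi,\omega(L_0)-\Omega)$. There is therefore a path of initial angles and starting times along which $\dot\psi=0$ and $\psi$ runs from $-\pi/2$ to $-\Theta(-\infty)$. Its two endpoints leave the region at once, through opposite sides. By the previous subsection, all these trajectories stay in ${\cal D}$. They all leave the region before $\Omega=\Omega_{\rm m}$, because $\dot\psi\le\Omega_{\rm b}-\Omega+O(\rho^2)$.

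If none of them reached $\xi=g$, the exits through the two sides would split the path into two disjoint, nonempty open sets, which is impossible. Some trajectory thus reaches $L=L_{\rm b}+g\rho+O(\lambda)$. Since $g<6^{1/3}$ is arbitrary, the constant in Eq.~\eqref{wall} is optimal.

\section*{Conclusion}

An accelerating centrifuge raises a molecule along a convex envelope in the energy--angular momentum plane, and the field confines this envelope to a strip whose width is the trap depth. For the stretchable rotor, dissociation is possible when a sufficiently curved convex function fits into the strip, and impossible otherwise. This gives the criterion~\eqref{betac}, which contains the trapping condition, and the minimal intensity~\eqref{lambda0}, which no increasing $\Omega(t)$ can lower. It also gives the optimal frequency~\eqref{Omegar} and the point of no return~\eqref{noreturn}. For the planar rovibrational Hamiltonian, the same geometry yields the optimal weak-field bound~\eqref{wall}.

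Two limitations remain. First, the numbers for Cl$_2$ belong to the vibration-averaged model at $I=0$. We have not bounded the averaging error at these amplitudes, and it grows near $L^*$, where the vibrational frequency vanishes. Second, the criterion decides whether dissociating trajectories exist, but not how many belong to a given ensemble. It therefore does not describe the sawtooth oscillations of the dissociation probability reported in Ref.~\cite{Chandre2023}.

\section*{Data availability}

No simulations were performed. The numerical values are quoted from Ref.~\cite{Chandre2023} or follow from evaluating the formulas above with its parameters.

\end{document}
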